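\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\title[Real and $p$-adic conjugates]{Real and $p$-adic conjugates of algebraic numbers \\ of small Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an algebraic number of degree $d$ and Mahler measure $M>1$ has $O(d^{1/2}(\log M\cdot\log (dM))^{1/4})$ conjugates in $\RR$, or in any given finite extension of $\QQ_p$. Hence Lehmer's conjecture holds for numbers with $\gg d^{1/2}(\log d)^{1/4}$ such conjugates, where results of Dubickas and of Dixit and Kala require $\gg (d\log d)^{1/2}$. For $d^2\leq M\leq e^d$ we prove that the greatest possible number of real conjugates has exact order $(d\log M)^{1/2}$.
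\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conjugates in local fields and Lehmer's problem}
Let $\alpha$ be an algebraic number of degree $d$, with minimal polynomial $c\prod_{i=1}^d(x-\alpha_i)$ over $\ZZ$. Its Mahler measure and absolute Weil height are
\[
M(\alpha)=|c|\prod_{i=1}^d\max\{1,|\alpha_i|\},\qquad h(\alpha)=\frac1d\log M(\alpha).
\]
By Kronecker's theorem $M(\alpha)>1$ unless $\alpha$ is zero or a root of unity, and Lehmer's conjecture predicts that $M(\alpha)$ is then bounded away from $1$.

Let $L$ be either $\RR$ or a finite extension of $\QQ_p$. We write $r_L(\alpha)$ for the number of roots of the minimal polynomial of $\alpha$ which lie in $L$, and $w_L$ for the number of roots of unity in $L$. Put $\kappa_\RR=1/2$, and if $L/\QQ_p$ has ramification degree $e_L$ and a residue field with $q$ elements, put
\[
\kappa_L=\frac{q\log p}{e_L(q^2-1)}.
\]
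Our first main result bounds $r_L(\alpha)$ in terms of the degree and the Mahler measure.

\begin{thm}\label{MainThm}
Let $\alpha$ be an algebraic number of degree $d$ and Mahler measure $M>1$. Then
\begin{equation}\label{MainBound}
r_L(\alpha)\leq C_L\,d^{1/2}\big(\log M\cdot\log (dM)\big)^{1/4},
\end{equation}
where $C_L=4(w_L/\kappa_L)^{1/2}$. In particular, $C_\RR=8$.
\end{thm}

\begin{cor}\label{LehmerCor}
Let $\alpha$ have degree $d\geq2$ and Mahler measure $M>1$. Then
\begin{equation}\label{LehmerBound}
\log M\geq\min\bigg\{\log d,\ \frac{r_L(\alpha)^4}{2C_L^4\,d^2\log d}\bigg\}.
\end{equation}
Consequently, for each $L$ and each $c>0$, Lehmer's conjecture holds for the set of algebraic numbers satisfying
\[
r_L(\alpha)\geq c\,d^{1/2}(\log d)^{1/4}.
\]
\end{cor}

In the real case, the best earlier bound known to us is due to Dubickas \cite{Dubickas} (see also \cite[\S5.1]{ORS}), who showed that
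\begin{equation}\label{DubickasBound}
r_\RR(\alpha)\leq 1.085\,(d\log d\cdot\log M)^{1/2}
\end{equation}
when $d$ is large. This gives Lehmer's conjecture for numbers with $\gg(d\log d)^{1/2}$ real conjugates. The bound \eqref{MainBound} is of smaller order than \eqref{DubickasBound} whenever $d$ and $\log d\cdot\log M$ tend to infinity. It is therefore the stronger of the two in large degree, except possibly for counterexamples to Lehmer's conjecture with $\log M\ll1/\log d$.

In the $p$-adic case, Dixit and Kala \cite{DixitKala} obtained inequalities of the form
\[
\log M\geq c_L\,\frac{r_L(\alpha)^2}{d}-\frac12\log d-O_L(1),\qquad c_L>0.
\]
These also give Lehmer's conjecture once $r_L(\alpha)$ exceeds a constant multiple of $(d\log d)^{1/2}$, and they are trivial below that threshold. Corollary~\ref{LehmerCor} halves the exponent of $\log d$ in both cases.

The proof compares local energies by means of the product formula. Points confined to $L$ have a large mutual energy, and the sum of the energies over all places is determined by the height. This principle was used for totally $p$-adic numbers by Bombieri and Zannier \cite{BZ}, and in potential-theoretic form, including the real place, by Fili and Petsche \cite{FP}. Applied to the conjugates of $\alpha$, it sets a gain of order $r_L(\alpha)^2$ against an archimedean loss of $d\log d$, which accounts for the threshold $(d\log d)^{1/2}$.

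We apply it instead to the conjugates of $\alpha,\alpha^2,\dots,\alpha^A$ simultaneously. Since $L$ is closed under taking powers, the gain is multiplied by $A^2$, while the loss is multiplied only by about $A$. Discriminants formed from several powers of $\alpha$ are familiar from the proofs of Dobrowolski's theorem \cite{Dobrowolski} by Cantor and Straus \cite{CS} and by Rausch \cite{Rausch}. There the gain comes from congruences between $\alpha$ and its prime powers, whereas here every pair of exponents contributes.

\subsection{The order of magnitude in the real case}
When $M$ is at least a fixed power of $d$, the right-hand side of \eqref{MainBound} has order $(d\log M)^{1/2}$. Our second main result shows that for $L=\RR$ and $d^2\leq M\leq e^d$ this is the true order.

\begin{thm}\label{RealThm}
Let $d$ and $r$ be positive integers.
\begin{itemize}
\item[{\bf (a)}] Every nonzero algebraic number $\alpha$ of degree $d$ with $r$ real conjugates satisfies
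\[
r(r-2)\leq 15\,d\log M(\alpha)+2d\log d.
\]
\item[{\bf (b)}] If $d$ is even, $4\mid r$, and $r\leq 2d/3$, then there is an algebraic number $\alpha$ of degree $d$ with exactly $r$ real conjugates such that
\[
\log M(\alpha)\leq\frac{r^2}{d}+\log(d+1).
\]
\end{itemize}
\end{thm}

\begin{cor}\label{OrderCor}
Let $\rho(d,M)$ be the greatest number of real conjugates of an algebraic number of degree at most $d$ and Mahler measure at most $M$. Let $T_R$ be the set of algebraic numbers $\alpha$ with $r_\RR(\alpha)\geq R\deg\alpha$.
\begin{itemize}
\item[{\bf (a)}] If $d\geq4$ and $d^2\leq M\leq e^d$, then
\[
\tfrac12(d\log M)^{1/2}-4\leq\rho(d,M)\leq4(d\log M)^{1/2}+2.
\]
\item[{\bf (b)}] If $0<R\leq2/3$, then
\[
\frac{R^2}{15}\leq\liminf_{\alpha\in T_R}h(\alpha)\leq R^2.
\]
\end{itemize}
\end{cor}

The height on $T_R$ was studied by Garza \cite{Garza} (see also H\"ohn \cite{Hohn}), who proved that $h(\alpha)\geq\frac R2\operatorname{arcsinh}(2^{-1/R})$ for all $\alpha\in T_R\setminus\{0,\pm1\}$. For $R=1$ this is Schinzel's sharp bound \cite{Schinzel}, but it decays exponentially as $R\to0$. Corollary~\ref{OrderCor} (b) shows that the smallest limit point decays exactly quadratically.

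The number of conjugates near $\pm1$ can also be estimated by quantitative equidistribution, as in Favre and Rivera-Letelier \cite{FRL}. We use a direct determinant argument, which gives explicit constants.

\begin{example*}
Let $d\to\infty$, and suppose first that $r_\RR(\alpha)\geq d^{1/2}(\log d)^{1/3}$. Then \eqref{DubickasBound} gives $\log M\geq0.849(\log d)^{-1/3}$, a bound which tends to zero. Corollary~\ref{LehmerCor} gives
\[
\log M\geq 2^{-13}(\log d)^{1/3},
\]
so that in fact $M\to\infty$. Suppose next that $r_\RR(\alpha)\geq d^{2/3}$, with $d$ even. Then \eqref{DubickasBound} gives $\log M\geq0.849\,d^{1/3}/\log d$. By Theorem~\ref{RealThm}, the least possible value of $\log M$ lies between $(1/15+o(1))d^{1/3}$ and $(1+o(1))d^{1/3}$.
\end{example*}

We have not determined the order of $\rho(d,M)$ for small $M$, and we do not claim that the exponent $1/4$ in Corollary~\ref{LehmerCor} is best possible. We also prove no $p$-adic analogue of Theorem~\ref{RealThm} (b).

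\section{Local energy estimates}

For each place $v$ of $\QQ$, let $|\cdot|_v$ be the extension to $\overline{\QQ}_v$ of the usual real or $p$-adic absolute value. Following \cite{FP}, we use the kernel
\[
\delta_v(x,y)=\frac{|x-y|_v}{\max\{1,|x|_v\}\max\{1,|y|_v\}}.
\]
The \emph{energy} of a finite set $Z\subset\overline{\QQ}_v$ is the sum over ordered pairs
\[
E_v(Z)=\sum_{\substack{x,y\in Z\\ x\neq y}}-\log\delta_v(x,y).
\]

\subsection{The archimedean place}
Mahler's inequality \cite{Mahler} states that $E_\infty(Z)\geq-N\log N$ for a set $Z$ of $N$ complex numbers. We need a refinement which retains the energy of prescribed subsets.

\begin{lemma}\label{BlockLemma}
Let $Z\subset\CC$ have $N$ elements, and let $Z=X_1\cup\dots\cup X_s$ be a partition into nonempty sets of sizes $k_1,\dots,k_s$. Then
\[
E_\infty(Z)+N\log N\geq\sum_{i=1}^s\bigg(E_\infty(X_i)-k_i(k_i-1)\log\frac{eN}{2k_i}\bigg).
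\]
\end{lemma}

\begin{proof}
For $X\subseteq Z$, let $U_X$ be the matrix with rows
\[
\max\{1,|x|\}^{1-N}(1,x,\dots,x^{N-1}),\qquad x\in X.
\]
Vandermonde's formula and Fischer's inequality for positive definite matrices give
\[
\exp(-E_\infty(Z))=\det(U_ZU_Z^*)\leq\prod_{i=1}^s\det(U_{X_i}U_{X_i}^*).
\]
It therefore suffices to prove that, for $X=\{x_1,\dots,x_k\}\subseteq Z$,
\begin{equation}\label{GramBound}
\det(U_XU_X^*)\leq \exp(-E_\infty(X))\,N^k\bigg(\frac{eN}{2k}\bigg)^{k(k-1)}.
\end{equation}
This is clear for $k=1$, so let $k\geq2$.

Write $\Delta(t)=\prod_{i<j}(t_j-t_i)$, and let $n=(n_1,\dots,n_k)$ be a tuple of integers with $0\leq n_1<\dots<n_k<N$. The quotient $\det(x_i^{n_j})/\Delta(x)$ is a Schur polynomial. It has nonnegative coefficients, its degree in each variable is at most $N-k$, and its value at $(1,\dots,1)$ is $\Delta(n)/\prod_{j=0}^{k-1}j!$. Hence
\[
|\det(x_i^{n_j})|\leq|\Delta(x)|\prod_{i=1}^k\max\{1,|x_i|\}^{N-k}\cdot\frac{\Delta(n)}{\prod_{j=0}^{k-1}j!}.
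\]
Since $\exp(-E_\infty(X))=|\Delta(x)|^2\prod_i\max\{1,|x_i|\}^{2-2k}$, the Cauchy--Binet formula yields
\begin{equation}\label{CauchyBinet}
\det(U_XU_X^*)\leq \exp(-E_\infty(X))\,\frac{\sum_n\Delta(n)^2}{\prod_{j=0}^{k-1}j!^2}.
\end{equation}

By Cauchy--Binet again, $\sum_n\Delta(n)^2$ is the Gram determinant of $1,t,\dots,t^{k-1}$ for the counting measure on $\{0,1,\dots,N-1\}$. It thus equals $H_0H_1\cdots H_{k-1}$, where $H_j$ is the squared norm of the monic orthogonal polynomial of degree $j$. These are the discrete Chebyshev polynomials, and by \cite[\S2.8]{Szego},
\[
H_j=\frac{N(N^2-1^2)\cdots(N^2-j^2)}{(2j+1)\binom{2j}{j}^2}.
\]
For $j\geq1$ we have $\log((2j)!/j!)\geq\int_j^{2j}\log t\,dt=j\log(4j/e)$, and so
\[
\frac{H_j}{j!^2}\leq N^{2j+1}\bigg(\frac{j!}{(2j)!}\bigg)^2\leq N\bigg(\frac{eN}{4j}\bigg)^{2j},
\]
while $H_0=N$. The inequality between the arithmetic and geometric means, with weights $2j/(k(k-1))$, gives
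\[
\prod_{j=1}^{k-1}j^{-2j}\leq(2/k)^{k(k-1)}.
\]
Substituting these estimates into \eqref{CauchyBinet} proves \eqref{GramBound}.
\end{proof}

A real point which is close to the unit circle must be close to $1$ or to $-1$. Applying the lemma to these two clusters gives the following estimate.

\begin{thm}\label{RealLocal}
Let $Z\subset\CC\setminus\{0\}$ have $N\geq1$ elements, of which at least $r$ are real. Then
\[
E_\infty(Z)\geq\frac{r^2}{2}-r-N\log N-eN\sum_{z\in Z}\big|\log|z|\big|.
\]
\end{thm}

\begin{proof}
Let $X\subseteq Z$ consist of $k\geq2$ real numbers of the same sign, and put $\sigma=\sum_{x\in X}|\log|x||$, so that $\sigma>0$. For $x,y\in X$ with $|x|<|y|$ we have
\[
\delta_\infty(x,y)\leq1-\frac xy\leq\log\frac yx\leq\big|\log|x|\big|+\big|\log|y|\big|.
\]
The mean of the right-hand side over all pairs of distinct elements is $2\sigma/k$. By concavity of the logarithm, $E_\infty(X)\geq k(k-1)\log(k/(2\sigma))$. Using $\log t\geq1-1/t$, we obtain
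\[
E_\infty(X)-k(k-1)\log\frac{eN}{2k}\geq k(k-1)\log\frac{k^2}{eN\sigma}\geq k(k-1)-eN\sigma.
\]
The inequality between the first and last expressions is also true when $k=1$.

Now choose $r$ real elements of $Z$, say $k_+$ positive and $k_-$ negative. Apply Lemma~\ref{BlockLemma} to the partition whose parts are the chosen positive elements, the chosen negative elements, and the remaining singletons, omitting any empty part. Singletons contribute zero, and
\[
k_+(k_+-1)+k_-(k_--1)\geq\frac{r^2}{2}-r.
\]
The result follows.
\end{proof}

\subsection{The non-archimedean places}
For a $p$-adic field $L$, the constant $\kappa_L$ is the minimal energy of a probability measure on $\PP^1(L)$, as computed in \cite[Theorem 1]{FP} and rescaled to our absolute value. We need a version for finite sets with an explicit error term. Estimates of this type appear in \cite{BZ} and \cite{FPr}, and we include the short counting argument.

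\begin{lemma}\label{PadicLocal}
Let $Z\subset\overline{\QQ}_p$ be finite. Then $E_p(Z)\geq0$. If at least $r\geq1$ elements of $Z$ lie in the finite extension $L$ of $\QQ_p$, then
\[
E_p(Z)\geq\kappa_Lr^2-r\log(er).
\]
\end{lemma}

\begin{proof}
The ultrametric inequality gives $\delta_p\leq1$. This proves the first assertion, and allows us to assume that $Z$ consists of exactly $r$ points of $L$.

For each $j\geq1$, the relation $\delta_p(x,y)\leq p^{-j/e_L}$ divides $\PP^1(L)$ into $(q+1)q^{j-1}$ classes. By the Cauchy--Schwarz inequality, it holds for at least $r^2/((q+1)q^{j-1})-r$ ordered pairs of distinct points of $Z$. Write $r=tq^J$ with $J\geq0$ an integer and $1\leq t<q$. Summing over $1\leq j\leq J$ and using $(\log p)/e_L\leq\log q$, we find
\[
E_p(Z)\geq\kappa_Lr^2(1-q^{-J})-rJ\log q=\kappa_Lr^2-r\log r-r(\kappa_Lt-\log t).
\]
Now $\kappa_L\leq q\log q/(q^2-1)<1/2$. The convex function $\kappa_Lt-\log t$ is thus less than $1$ at $t=1$, and at most $\log q/(q^2-1)<1$ at $t=q$. It is therefore less than $1$ on all of $[1,q]$.
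\end{proof}

\section{Global bounds for the Mahler measure}

Let $F\in\ZZ[x]$ be primitive and squarefree of degree $N\geq1$, with leading coefficient $c$ and with $F(0)\neq0$. Let $M(F)$ be its Mahler measure and $Z_v$ its set of roots in $\overline{\QQ}_v$. From the definitions,
\[
E_v(Z_v)=(2N-2)\log\Big(|c|_v\prod_{z\in Z_v}\max\{1,|z|_v\}\Big)-\log|\operatorname{disc}F|_v.
\]
At a finite place the first term vanishes by Gauss's lemma, so the product formula gives
\begin{equation}\label{ProductFormula}
\sum_vE_v(Z_v)=2(N-1)\log M(F).
\end{equation}
We also have
\begin{equation}\label{RadialSum}
\sum_{z\in Z_\infty}\big|\log|z|\big|=2\log M(F)-\log|cF(0)|\leq2\log M(F).
\end{equation}

Call an algebraic number \emph{nondegenerate} if no quotient of two distinct conjugates is a root of unity. Theorem~\ref{MainThm} will be deduced from the following inequality, which treats several places at once.

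\begin{thm}\label{GeneralThm}
Let $\alpha$ be a nondegenerate algebraic number of degree $d$ and Mahler measure $M>1$. Let $S$ be a finite set of primes, possibly empty. For each $p\in S$, choose a finite extension $L_p/\QQ_p$ and put $r_p=r_{L_p}(\alpha)$. Then for every integer $A\geq1$,
\[
\frac{r_\RR(\alpha)^2}{2}+\sum_{p\in S}\kappa_{L_p}r_p^2\leq(1+e)(A+1)\,d\log M+\frac{\log(eAd)}{A}\Big(d+\sum_{p\in S}r_p\Big).
\]
\end{thm}

\begin{proof}
The numbers $\alpha_i^a$, for $1\leq i\leq d$ and $1\leq a\leq A$, are pairwise distinct. For equal exponents this follows from nondegeneracy. For different exponents it holds because $h(\alpha_i^a)=ah(\alpha)$ and $h(\alpha)>0$.

Let $F$ be the product of the minimal polynomials of $\alpha,\alpha^2,\dots,\alpha^A$ over $\ZZ$. Then $F$ is primitive and squarefree of degree $N=Ad$, with $F(0)\neq0$ and
\[
\log M(F)=\sum_{a=1}^Ad\,h(\alpha^a)=\frac{A(A+1)}{2}\log M.
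\]
Put $r=r_\RR(\alpha)$. If a conjugate of $\alpha$ lies in a given field, then so do its powers. Hence $F$ has at least $Ar$ real roots, and at least $Ar_p$ roots in $L_p$ for each $p\in S$. Theorem~\ref{RealLocal} and \eqref{RadialSum}, together with $r\leq d$, give
\[
E_\infty(Z_\infty)\geq\frac{A^2r^2}{2}-Ad\log(eAd)-2eN\log M(F).
\]
Lemma~\ref{PadicLocal} gives $E_p(Z_p)\geq0$ for every prime $p$, and
\[
E_p(Z_p)\geq\kappa_{L_p}A^2r_p^2-Ar_p\log(eAd)\qquad\text{for }p\in S.
\]
By \eqref{ProductFormula}, the sum of all the local energies is at most
\[
2N\log M(F)=A^2(A+1)\,d\log M.
\]
Combining these inequalities and dividing by $A^2$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Put $m=\log M$. We first show that if $\alpha$ is nondegenerate, then
\begin{equation}\label{NondegenerateBound}
\kappa_L\,r_L(\alpha)^2\leq14\,d\,\big(m(m+\log d)\big)^{1/2}.
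\end{equation}
If $d=1$, this holds because $m\geq\log2$ and $\kappa_L\leq1/2$. Suppose that $d\geq2$, and set
\[
x=\Big(\frac{\log d}{m}\Big)^{1/2},\qquad A=\lceil x\rceil.
\]
Voutier \cite{Voutier} proved that $\log M>2/(\log 3d)^3$ for every algebraic number of degree $d\geq2$ which is not a root of unity. Since $\log t\leq(2/e)t^{1/2}$ for $t\geq1$, it follows that
\[
x^2<\tfrac12(\log d)(\log3d)^3\leq\tfrac12(2/e)^43^{3/2}d^2<d^2.
\]
Thus $A\leq d$, and $\log(eAd)\leq1+2\log d\leq\frac72\log d$.

Apply Theorem~\ref{GeneralThm} with $S$ empty if $L=\RR$, and with $S=\{p\}$ and $L_p=L$ otherwise. As $x\leq A\leq x+1$ and $r_L(\alpha)\leq d$, we get
\[
\kappa_L\,r_L(\alpha)^2\leq(1+e)(x+2)\,dm+\frac{7d\log d}{x}\leq d\big(11(m\log d)^{1/2}+8m\big).
\]
Since $11^2+8^2<14^2$, the Cauchy--Schwarz inequality now gives \eqref{NondegenerateBound}.

To treat a general $\alpha$ we use a standard reduction (compare \cite{Rausch}). Regard the conjugates of $\alpha$ as elements of $\overline L$, and call two of them equivalent if their quotient is a root of unity. The Galois group over $\QQ$ permutes the equivalence classes transitively, so they have a common size $k$.

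For a class $C$, let $\beta_C$ be the product of its elements. If $z\in C$, then $\beta_C$ is $z^k$ times a root of unity. Therefore $\beta_C/\beta_{C'}$ is not a root of unity when $C\neq C'$. It follows that the $\beta_C$ are the conjugates of a nondegenerate number $\beta$ of degree $d/k$ and height $kh(\alpha)$. In particular $M(\beta)=M$.

If a class $C$ meets $L$, then it is stable under $\mathrm{Gal}(\overline L/L)$, and so $\beta_C\in L$. Moreover, $C$ has at most $\min\{k,w_L\}$ elements in $L$. Hence $r_L(\alpha)^2\leq kw_L\,r_L(\beta)^2$. Applying \eqref{NondegenerateBound} to $\beta$, we conclude that
\[
r_L(\alpha)^2\leq\frac{14\,w_L}{\kappa_L}\,d\,\big(m(m+\log d)\big)^{1/2},
\]
which implies \eqref{MainBound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LehmerCor}]
If $M\geq d$, then \eqref{LehmerBound} is immediate. Otherwise $\log(dM)<2\log d$, and \eqref{LehmerBound} follows on raising \eqref{MainBound} to the fourth power. When $r_L(\alpha)\geq c\,d^{1/2}(\log d)^{1/4}$, it gives $\log M\geq\min\{\log2,\ c^4/(2C_L^4)\}$. This last bound also holds for $d=1$, since then $M\geq2$.
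\end{proof}

\begin{proof}[Proof of Theorem~\ref{RealThm} (a)]
Let $F$ be the minimal polynomial of $\alpha$ over $\ZZ$. The energies at the finite places are nonnegative, so Theorem~\ref{RealLocal}, \eqref{ProductFormula} and \eqref{RadialSum} give
\[
\frac{r^2}{2}-r\leq2(1+e)\,d\log M(\alpha)+d\log d.
\]
It remains to note that $4(1+e)<15$.
\end{proof}

\section{Numbers with many real conjugates}

We construct the numbers of Theorem~\ref{RealThm} (b) by rounding a Chebyshev polynomial, in the manner of Robinson \cite{Robinson}. Allowing the leading coefficient to be $d+1$ makes the rounding possible in every even degree, at a cost of $\log(d+1)$ in $\log M$.

\begin{proof}[Proof of Theorem~\ref{RealThm} (b)]
Put $n=d/2$ and $k=r/4$, so that $1\leq k\leq n/3$. Let $\varphi=k\pi/n$ and $c=1/\cos\varphi$. Set $t_0=1$, and for $j\geq1$ let $t_j$ be the monic real polynomial of degree $j$ defined by
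\[
t_j(2c\cos\theta)=2c^j\cos j\theta.
\]
Since the $t_j$ are monic, we can choose $b_{n-1},\dots,b_0\in[-2,2]$ successively so that every non-leading coefficient of
\[
G=(2n+1)t_n+\sum_{j=0}^{n-1}b_jt_j
\]
is an integer congruent to $2$ modulo $4$. By Eisenstein's criterion, $G$ is irreducible over $\QQ$.

At the points $y_i=2c\cos(i\pi/n)$, for $0\leq i\leq n$, the first term of $G$ equals $(-1)^i(4n+2)c^n$. The remaining sum has absolute value at most $4nc^n$ there. Thus $G(y_i)$ has sign $(-1)^i$, and $G$ has exactly one root in each interval $(y_i,y_{i-1})$. Since $y_k=2$ and $y_{n-k}=-2$, exactly $2k$ roots of $G$ satisfy $2<|y|<2c$, and the other $n-2k\geq1$ roots lie in $(-2,2)$.

Let $F(x)=x^nG(x+1/x)$, an integer polynomial of degree $d$ with leading coefficient $d+1$. Choose a root $y\in(-2,2)$ of $G$, and let $\alpha$ satisfy $\alpha+1/\alpha=y$. Then $\alpha$ is not real, so it has degree $2$ over $\QQ(y)$ and degree $d$ over $\QQ$. The roots of $F$ are therefore exactly the conjugates of $\alpha$, and $M(\alpha)\leq M(F)$.

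Each root of $G$ in $(-2,2)$ gives two nonreal roots of $F$ on the unit circle. Each of the other $2k$ roots of $G$ gives two real roots of $F$, so $r_\RR(\alpha)=4k=r$. In each such real pair, one root lies inside the unit circle and the other has absolute value at most
\[
c+\sqrt{c^2-1}=\sec\varphi+\tan\varphi.
\]
The function $\log(\sec\theta+\tan\theta)$ is convex on $[0,\pi/3]$, vanishes at $0$, and equals $\log(2+\sqrt3)<4/3$ at $\pi/3$. Its value at $\varphi$ is thus at most $4k/n$. Hence
\[
\log M(\alpha)\leq\log(d+1)+\frac{8k^2}{n}=\log(d+1)+\frac{r^2}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{OrderCor}]
(a) Write $\rho=\rho(d,M)$. Since $2\log d\leq\log M$, Theorem~\ref{RealThm} (a) gives $\rho(\rho-2)\leq16\,d\log M$, which implies the upper bound.

For the lower bound, let $r$ be the largest multiple of $4$ not exceeding $\frac12(d\log M)^{1/2}$. We may assume $r\geq4$, as otherwise the claim is trivial. Let $d'$ be the largest even integer not exceeding $d$. Then $d'\geq3d/4$, and so $r\leq d/2\leq2d'/3$. Theorem~\ref{RealThm} (b) provides $\alpha$ of degree $d'$ with $r$ real conjugates and
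\[
\log M(\alpha)\leq\frac{r^2}{d'}+\log(d+1)\leq\frac13\log M+\frac43\log d\leq\log M,
\]
where we used $d+1\leq d^{4/3}$ for $d\geq4$. Thus $\rho\geq r$.

(b) By Northcott's theorem, the degree tends to infinity along any sequence of distinct elements of $T_R$ of bounded height. Dividing the inequality of Theorem~\ref{RealThm} (a) by $15d^2$ then gives the lower bound.

For the upper bound, let $d\to\infty$ through multiples of $6$, and take $r=4\lceil Rd/4\rceil\leq2d/3$. Theorem~\ref{RealThm} (b) gives elements of $T_R$ of degree $d$ and height at most
\[
\frac{r^2}{d^2}+\frac{\log(d+1)}{d}=R^2+o(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ}
E.~Bombieri and U.~Zannier.
\newblock A note on heights in certain infinite extensions of $\QQ$.
\newblock {\em Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl.}, 12:5--14, 2001.

\bibitem{CS}
D.~C. Cantor and E.~G. Straus.
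\newblock On a conjecture of D.~H. Lehmer.
\newblock {\em Acta Arith.}, 42:97--100, 1982.

\bibitem{DixitKala}
A.~B. Dixit and S.~Kala.
\newblock A $p$-adic criterion for Lehmer's conjecture.
\newblock arXiv:2507.20141, 2025.

\bibitem{Dobrowolski}
E.~Dobrowolski.
\newblock On a question of Lehmer and the number of irreducible factors of a polynomial.
\newblock {\em Acta Arith.}, 34:391--401, 1979.

\bibitem{Dubickas}
A.~Dubickas.
\newblock On algebraic numbers of small measure.
\newblock {\em Lithuanian Math. J.}, 35:333--342, 1995.

\bibitem{FRL}
C.~Favre and J.~Rivera-Letelier.
\newblock \'Equidistribution quantitative des points de petite hauteur sur la droite projective.
\newblock {\em Math. Ann.}, 335:311--361, 2006.

\bibitem{FP}
P.~Fili and C.~Petsche.
\newblock Energy integrals over local fields and global height bounds.
\newblock {\em Int. Math. Res. Not.}, 2015(5):1278--1294.

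\bibitem{FPr}
P.~Fili and I.~Pritsker.
\newblock Height bounds for algebraic numbers satisfying splitting conditions.
\newblock {\em J. Number Theory}, 175:250--264, 2017.

\bibitem{Garza}
J.~Garza.
\newblock On the height of algebraic numbers with real conjugates.
\newblock {\em Acta Arith.}, 128:385--389, 2007.

\bibitem{Hohn}
G.~H\"ohn.
\newblock On a theorem of Garza regarding algebraic numbers with real conjugates.
\newblock arXiv:1003.4039, 2010.

\bibitem{Mahler}
K.~Mahler.
\newblock An inequality for the discriminant of a polynomial.
\newblock {\em Michigan Math. J.}, 11:257--262, 1964.

\bibitem{ORS}
M.~Ounaies, G.~Rhin, and J.-M. Sac-\'Ep\'ee.
\newblock On the relations between the zeros of a polynomial and its Mahler measure.
\newblock arXiv:2103.07126, 2021.

\bibitem{Rausch}
U.~Rausch.
\newblock On a theorem of Dobrowolski about the product of conjugate numbers.
\newblock {\em Colloq. Math.}, 50:137--142, 1985.

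\bibitem{Robinson}
R.~M. Robinson.
\newblock Intervals containing infinitely many sets of conjugate algebraic integers.
\newblock In {\em Studies in Mathematical Analysis and Related Topics}, pages 305--315. Stanford Univ. Press, 1962.

\bibitem{Schinzel}
A.~Schinzel.
\newblock On the product of the conjugates outside the unit circle of an algebraic number.
\newblock {\em Acta Arith.}, 24:385--399, 1973.

\bibitem{Szego}
G.~Szeg\H{o}.
\newblock {\em Orthogonal Polynomials}.
\newblock Amer. Math. Soc., fourth edition, 1975.

\bibitem{Voutier}
P.~Voutier.
\newblock An effective lower bound for the height of algebraic numbers.
\newblock {\em Acta Arith.}, 74:81--95, 1996.

\end{thebibliography}

\end{document}
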